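\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\si}{\sigma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\Sc}{\operatorname{Sc}}

\begin{document}
\title{The singular Yamabe obstruction via repeated rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Waldron proved that a single natural conformal density on a hypersurface obstructs the smooth formal solution of the singular Yamabe problem. We derive their theorem from one consequence of the product rule. Under rescalings that are trivial to order $k$, the scalar curvature of a conformally compact $d$-manifold is homogeneous, to the next order, with degree proportional to $(k+1)(d-k)$. So the metric is normalised by multiplying it $d$ times by a power of its own scalar curvature. The degree then vanishes, and what is left is the invariant. No tractor calculus or geodesic collar is needed. We also recover the leading term of the obstruction and the expansion to all orders with logarithms.
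\end{abstract}
\maketitle

\section{Introduction}

A hypersurface $\Sigma$ in a Riemannian manifold has a preferred defining function, its signed distance. In a conformal manifold this is lost. A replacement comes from asking that $\Sigma$ be the conformal infinity of a metric of constant negative scalar curvature, a problem that goes back to Loewner and Nirenberg~\cite{LN}.

The solution need not be smooth up to $\Sigma$. Its boundary expansion was analysed by Mazzeo~\cite{Ma} and by Andersson, Chru\'sciel and Friedrich~\cite{ACF}. The latter authors found the obstruction to smoothness and computed it for surfaces. Gover and Waldron~\cite{GW} developed it as a natural conformal invariant of the embedding in every dimension. They showed that, for even dimensional hypersurfaces, it generalises the Willmore invariant $\bar\Delta H+2H(H^2-{\rm K})$. Graham~\cite{Gr} proved that it is variational, and Juhl and {\O}rsted~\cite{JO,JOb} gave further formul\ae\ for it. Our aim is a simpler proof of the main theorem of~\cite{GW}.

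\subsection{The boundary problem}
Let $(M,\cc)$ be a Riemannian conformal manifold of dimension $d\geq3$. A density of weight $w$, that is a section of $\ce M[w]$, is represented in each metric $g\in\cc$ by a function. This function is multiplied by $\Omega^w$ when $g$ is replaced by $\Omega^2g$. A \emph{defining density} for $\Sigma$ is a smooth weight $1$ density $\si$ with zero locus $\Sigma$ and with $\nabla\si\neq0$ there. We assume that one exists, and we allow $\Sigma=\partial M$. Put
\begin{equation}\label{S}
S(\si):=|\nabla\si|^2-\frac2d\,\si(\Delta+{\rm J})\si\,,\qquad
{\rm J}:=\frac{\Sc^g}{2(d-1)}\,.
\end{equation}
Away from $\Sigma$, the formula for the conformal change of scalar curvature reads $\Sc^{\si^{-2}g}=-d(d-1)S(\si)$. Thus the smooth function $S(\si)$ does not depend on $g\in\cc$.

\begin{problem}\label{prob}
Find a smooth defining density with $S(\si)=1+\cO(\si^\ell)$ for the largest possible $\ell\in\mathbb N\cup\{\infty\}$.
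\end{problem}

We call such a $\si$ a \emph{solution of order $\ell$}, whether or not $\ell$ is maximal. Fix a coorientation of $\Sigma$. Defining densities will always increase in the chosen direction. Nothing is lost, since $S(-\si)=S(\si)$.

\subsection{The results}
The main theorem is Theorem~1.2 of~\cite{GW}. We state it together with the refinements in Theorems~4.5, 4.8 and~6.5 of that article.

\begin{theorem}[Gover--Waldron]\label{main}\
\begin{enumerate}[\rm(i)]
\item There is a defining density $\si$ with $S(\si)=1+\si^dB$ for a smooth density $B$ of weight $-d$. It is unique modulo $\cO(\si^{d+1})$.
\item The \emph{obstruction density} $\cB:=B|_\Sigma\in\Gamma(\ce\Sigma[-d])$ depends only on $(M,\cc)$ and the cooriented hypersurface $\Sigma$.
\item A solution of order $\infty$ exists if and only if $\cB=0$. In that case these solutions, modulo $\cO(\si^\infty)$, form an affine space over $\Gamma(\ce\Sigma[-d])$.
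\item The density $\cB$ is natural. In a metric $g$, and for any defining function $s$, it is the restriction to $\Sigma$ of a diffeomorphism equivariant universal polynomial in $(\det g)^{-1}$, $|\nabla s|^{-1}$ and the coordinate jets of $g$ and $s$.
\end{enumerate}
\end{theorem}

The proof rests on the rescaling law
\[
S(f\si)=f^{c_k}S(\si)+\cO(\si^{k+1})\quad\text{for } f=1+\cO(\si^k)\,,\qquad
c_k:=\tfrac2d(k+1)(d-k)\,.
\]
If $c_k\neq0$ we solve for $f$ by taking a root. If $c_k=0$ then $f$ drops out and we have an invariant.

Let us compare this with earlier proofs. In~\cite{GW} the effect of correcting $\si$ is computed in tractor calculus. This uses a modified Leibniz rule, proved with the Fefferman--Graham ambient metric, and an $\mathfrak{sl}(2)$ relation from~\cite{GWb}. Naturality is obtained from a further induction on normal derivatives.

The shortest earlier argument known to us is that of~\cite[Section~2]{Gr}, which reviews the asymptotics of~\cite{ACF}; see also~\cite[Section~4]{JO}. There one chooses a metric and writes it as $dr^2+h_r$ in a geodesic collar. One then expresses the equation in these coordinates, fixes $\partial_r\si$ on $\Sigma$, substitutes $\si=r+r^2\varphi$, and differentiates the resulting equation for $\varphi$ repeatedly. Since $r$ and the collar depend on the metric, conformal invariance has to be checked afterwards.

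Those proofs and ours all proceed order by order and meet the polynomial $(k+1)(d-k)$. That mechanism is not new. Our rescaling law is a multiplicative counterpart of~\cite[Lemma~4.4]{GW}, and its case $k=0$ underlies the familiar normalisation of the conormal (compare~\cite[Section~3]{GWc}). The simplification is that in multiplicative form the law holds for every defining density and every $k\geq0$, and follows from the product rule alone. So there is no collar, no ansatz and no separate initial step. Existence and uniqueness are a single equivalence, and each step is conformally invariant as it stands. The saving over~\cite{GW} is large. The saving over~\cite{Gr} is smaller, as that argument is already short.

We also give short proofs of two companion results of~\cite{GW}, the expansion with logarithms (Proposition~\ref{logs}) and the leading term of $\cB$ (Theorem~\ref{leading}). The classification of fundamental invariants and the extrinsic Laplacian powers in~\cite{GW} are separate theorems and are not treated here.

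\subsection{Plan of the article}
Section~\ref{ext} contains the whole proof of Theorem~\ref{main}. Section~\ref{logsec} treats logarithms and Section~\ref{lin} the leading term.

\subsection{Conventions}
We write $\cO(\si^k)$ for $\si^k$ times something smooth. This does not depend on the defining density, and is no condition when $k=0$. We work with germs along $\Sigma$. Then any two defining densities differ by a smooth positive factor, and $S(\si)>0$ because $S(\si)=|\nabla\si|^2$ on $\Sigma$. A positive factor given near $\Sigma$ extends to $M$ by cutting off its logarithm, so the results also hold for globally defined densities.

We use Borel's lemma in this form: if smooth germs $F_k$ satisfy $F_{k+1}-F_k=\cO(\si^k)$, then there is a smooth $F$ with $F-F_k=\cO(\si^k)$ for every $k$.

\section{Defining densities and the extension problem}\label{ext}

\subsection{The rescaling law}
Recall that $c_k=\frac2d(k+1)(d-k)$. In particular $c_0=2$, and for $k\geq0$ we have $c_k=0$ only when $k=d$.

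\begin{lemma}\label{key}
Let $\si$ be any defining density and let $k\geq0$. If $f=1+\cO(\si^k)$ is a positive function, then
\[
S(f\si)=f^{c_k}S(\si)+\cO(\si^{k+1})\,.
\]
\end{lemma}

\begin{proof}
In any metric $g\in\cc$, the product rule applied to~\eqref{S} gives
\begin{equation}\label{prod}
S(f\si)=f^2S(\si)
+\frac2d\,f\big[(d-2)\,\si\nabla\si\cdot\nabla f-\si^2\Delta f\big]
+\si^2|\nabla f|^2 .
\end{equation}
This settles $k=0$. For $k\geq1$ write $f=1+\varphi$ with $\varphi=a\si^k$. Modulo $\cO(\si^{k+1})$ we have $\varphi^2\equiv0$ and
\[
\si\nabla f\equiv k\varphi\nabla\si\,,\qquad
\si^2\Delta f\equiv k(k-1)\varphi|\nabla\si|^2\,,\qquad
\varphi|\nabla\si|^2\equiv\varphi S(\si)\,.
\]
Hence
\[
S(f\si)\equiv\Big(1+\big[2+\tfrac2dk(d-1-k)\big]\varphi\Big)S(\si)
=(1+c_k\varphi)S(\si)\equiv f^{c_k}S(\si)\,.\qedhere
\]
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{main}(i)--(iii)]
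Let $\si$ be a solution of order $k\neq d$, and let $f=1+\cO(\si^k)$ be positive. Taking a $c_k$-th root in the Lemma gives
\begin{equation}\label{step}
f\si\text{ is a solution of order }k+1
\quad\Longleftrightarrow\quad
f=S(\si)^{-1/c_k}+\cO(\si^{k+1})\,.
\end{equation}
The choice $f=S(\si)^{-1/c_k}$ is allowed, since $S(\si)=1+\cO(\si^k)$. So $\si$ has a correction by $\cO(\si^{k+1})$ that solves to order $k+1$, and this correction is unique modulo $\cO(\si^{k+2})$.

(i) Every defining density is a solution of order $0$, and any two agree modulo $\cO(\si)$. Apply~\eqref{step} for $k=0,\dots,d-1$.

(ii) By (i), any two solutions of order $d$ are $\si$ and $f\si$ with $f=1+\cO(\si^d)$. Since $c_d=0$, the Lemma gives $S(f\si)=S(\si)+\cO(\si^{d+1})$. As $f=1$ on $\Sigma$, they define the same $\cB$.

(iii) By (ii), a solution of order greater than $d$ forces $\cB=0$. Conversely, if $\cB=0$ then each solution $\si$ of order $d$ has order $d+1$. Apply~\eqref{step} for all $k>d$. Borel's lemma gives a smooth density that agrees with the $k$-th iterate modulo $\cO(\si^{k+1})$ for every $k$, and by Lemma~\ref{key} it has order $\infty$. By~\eqref{step} it is the only such solution, modulo $\cO(\si^\infty)$, that agrees with $\si$ modulo $\cO(\si^{d+2})$. Finally, the solutions of order $d$ are the densities $(1+a\si^d)\si$. Modulo $\cO(\si^{d+2})$ they are freely labelled by $a|_\Sigma\in\Gamma(\ce\Sigma[-d])$.
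\end{proof}

\begin{remark}
Start from any defining density $\si_0$, and let $g_k=\si_k^{-2}g$ be the singular metric of the $k$-th iterate. Then the construction reads
\[
g_{k+1}=\Big(\!-\frac{\Sc^{g_k}}{d(d-1)}\Big)^{\frac{d}{(k+1)(d-k)}}g_k\,,
\qquad k=0,\dots,d-1\,.
\]
When $d=3$ the exponents are $1,\frac34,1$.
\end{remark}

\subsection{Naturality}
To obtain a polynomial formula we truncate the powers in~\eqref{step}. This gives back the recursion of~\cite[Proposition~4.9]{GW}.

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Given $g$ and $s$, set
\begin{equation}\label{rec}
u_1:=\frac{s}{|\nabla s|}\,,\qquad
u_{k+1}:=\Big(1-\frac{S(u_k)-1}{c_k}\Big)u_k\qquad(1\leq k<d)\,.
\end{equation}
Each factor satisfies the right side of~\eqref{step}, so $S(u_d)=1+u_d^{\,d}B$. The vector field $\nu:=\nabla s/|\nabla s|$ satisfies $\nu u_d=1$ on $\Sigma$. Therefore
\begin{equation}\label{Bformula}
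\cB=\frac1{d!}\,\nu^d\big(S(u_d)\big)\Big|_\Sigma\,.
\end{equation}
Polynomials in $(\det g)^{-1}$, $|\nabla s|^{-1}$ and the jets of $g$ and $s$ form an algebra that is closed under differentiation. Formul\ae~\eqref{rec} and~\eqref{Bformula} stay within this algebra and commute with diffeomorphisms.
\end{proof}

\section{Logarithmic terms}\label{logsec}

Fix $g\in\cc$ and $\si$ with $S(\si)=1+\si^dB$, and work on the side $\si>0$. As is usual for Fuchsian equations (see~\cite{Ki}), we treat $t=\log\si$ as an extra variable with $\si\nabla t=\nabla\si$. Let $\cA$ be the ring of polynomials in $t$ with smooth coefficients. A \emph{formal series} is an element of $\varprojlim\cA/\si^k\cA$. The operators $\si\nabla$ and $\si^2\Delta$ preserve divisibility by $\si^k$, so~\eqref{prod} defines $S(f\si)$ for any formal series $f$.

\begin{proposition}\label{logs}
For each smooth function $a$ there is exactly one formal series $f$ with $S(f\si)=1$ and
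\begin{equation}\label{firstlog}
f\equiv1+\si^d\Big(a+\frac{d}{2(d+1)}\,B\log\si\Big)\pmod{\si^{d+1}\cA}\,.
\end{equation}
Every formal solution with $f\equiv1\pmod{\si\cA}$ arises in this way. It is free of logarithms if and only if $\cB=0$.
\end{proposition}

\begin{proof}
Let $\varphi=\si^kp$ with $k\geq1$ and $p\in\cA$, and put $\theta:=k+\partial_t$. Since $|\nabla\si|=1$ on $\Sigma$, modulo $\si^{k+1}\cA$ we have
\[
\si\nabla\varphi\equiv\si^k(\theta p)\nabla\si\,,\qquad
\si^2\Delta\varphi\equiv\si^k\theta(\theta-1)p\,.
\]
Let $f\in1+\si\cA$ and apply~\eqref{prod} to both $f+\varphi$ and $f$. Terms containing $\varphi$ together with $f-1$, or containing $\varphi$ twice, lie in $\si^{k+1}\cA$. What remains is the calculation of Lemma~\ref{key} with $\theta$ in place of $k$:
\[
S\big((f+\varphi)\si\big)-S(f\si)\equiv
\frac2d\,\si^k(k+1+\partial_t)(d-k-\partial_t)\,p\pmod{\si^{k+1}\cA}\,.
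\]
For $\lambda\neq0$ the operator $\lambda\pm\partial_t$ is bijective on $\cA/\si\cA=C^\infty(\Sigma)[t]$. So at each order $k\neq d$ there is exactly one $p|_\Sigma$ that removes the error. Starting from $f=1$, it is zero for $k<d$. At $k=d$ the equation is $\frac2d(d+1+\partial_t)\partial_tp=B$ on $\Sigma$, and its polynomial solutions are those in~\eqref{firstlog}. If $\cB=0$, no step introduces $t$.
\end{proof}

\section{The linearised problem and the leading term}\label{lin}

Let $\bar\Delta$ be the Laplacian of $\Sigma$ and $H=\frac1{d-1}\operatorname{div}\nu$ its mean curvature. As in~\cite[Section~5]{GW}, we linearise at a hyperplane. We solve the linear problem directly, instead of appealing to~\cite{GWb}.

\begin{theorem}\label{leading}
If $d$ is odd, then
\[
\cB=-\frac{2(d-1)}{d\,\big((d-1)!!\big)^2}\,\bar\Delta^{\frac{d-1}2}H
+\text{terms of order at most $d$ in the embedding.}
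\]
If $d$ is even, then $\cB$ has order at most $d$ in the embedding, and its first variation at a hyperplane in Euclidean space is zero.
\end{theorem}

\begin{proof}
In Euclidean space with coordinates $(x,y)\in\mathbb R^{d-1}\times\mathbb R$, take $s=y-\varepsilon h(x)$. A dot will denote $\partial_\varepsilon$ at $\varepsilon=0$. The function $u_d$ of~\eqref{rec} is smooth in $\varepsilon$ and equals $y$ at $\varepsilon=0$. By Taylor's theorem $S(u_d)=1+s^db$, where $b$ is smooth in $(x,y,\varepsilon)$ and vanishes at $\varepsilon=0$. On $s=0$ we have $\cB=|\nabla s|^db$. So $v:=\dot u_d$ satisfies
\begin{equation}\label{linear}
2\partial_yv-\frac2d\,y\,(\partial_y^2+\bar\Delta)v=y^d\dot\cB+\cO(y^{d+1})\,,
\qquad v|_{y=0}=-h\,.
\end{equation}
Let $\sum v_j(x)y^j$ be the Taylor series of $v$, and put $v_{-1}=0$. Then
\[
(j+1)(d-j)\,v_{j+1}=\bar\Delta v_{j-1}\quad(0\leq j<d)\,,\qquad
\dot\cB=-\frac2d\,\bar\Delta v_{d-1}\,.
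\]
For $d$ even this gives $v_1=v_3=\dots=v_{d-1}=0$, so $\dot\cB=0$. For $d$ odd it gives
\[
\dot\cB=\frac{2}{d\,\big((d-1)!!\big)^2}\,\bar\Delta^{\frac{d+1}2}h\,,
\qquad\text{while}\qquad \dot H=-\frac{\bar\Delta h}{d-1}\,.
\]

Now let $g$ and $\Sigma$ be arbitrary. At a point of $\Sigma$ choose coordinates with $g_{ab}(0)=\delta_{ab}$ and $\Sigma=\{y=h(x)\}$, where $h$ and $\partial h$ vanish at $0$. By Theorem~\ref{main}(iv), $\cB(0)$ is a universal polynomial in $\partial^jg(0)$ for $j\geq1$ and $\partial^jh(0)$ for $j\geq2$. Give these variables degrees $j$ and $j-1$ respectively.

Replacing $(g_{ab},h)$ by $(g_{ab}(\lambda\,\cdot),\lambda^{-1}h(\lambda\,\cdot))$ amounts to a dilation of the coordinates and the rescaling $g\mapsto\lambda^{-2}g$. It multiplies $\cB(0)$ by $\lambda^d$, so the polynomial is homogeneous of degree $d$. Hence no derivative of $h$ of order above $d+1$ occurs, and those of order $d+1$ occur linearly with constant coefficients. These coefficients are the ones found above. For odd $d$ the same reasoning applies to $\bar\Delta^{(d-1)/2}H$, and comparing the two completes the proof.
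\end{proof}

For $d=3$ the constant is $-\frac13$, in agreement with~\cite[Proposition~4.15]{GW}.

\begin{remark}
The obstruction is non-trivial in every dimension. Keep $\Sigma=\{y=0\}$ and vary the metric, taking
\[
g=dy^2+\big(\delta_{ij}+\varepsilon y^{d-2}w_{ij}(x)\big)dx^idx^j
\]
with $w$ symmetric and trace-free. Then $|\nabla y|=1$, $\Delta y=\cO(\varepsilon^2)$ and $\Sc^g=\varepsilon y^{d-2}\partial^i\partial^jw_{ij}+\cO(\varepsilon^2)$. The left side of~\eqref{linear} gains the term $-y^d\partial^i\partial^jw_{ij}/(d(d-1))$, and now $v_0=0$. So $v_1=\dots=v_d=0$ and
\[
\dot\cB=-\frac{\partial^i\partial^jw_{ij}}{d(d-1)}\,.
\]
Thus for even $d$ the first variation vanishes for variations of the embedding, but not for variations of the ambient metric. When $d=4$ this matches the term linear in the Weyl curvature in~\cite[Theorem~1]{JO}.
\end{remark}

\end{document}
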